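\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[]{Bertrand's problem for a relativistic particle in a field without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a special-relativistic particle in $\R^n$, $n\geq2$, under an arbitrary real analytic potential, possibly with Coulomb singularities. We prove that periodic motions have measure zero in the phase space for all but countably many values of the mass. There are no exceptional masses for polynomial potentials, for electrostatic fields of point charges, or for asymptotically homogeneous wells of degree larger than one.
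\end{abstract}

\maketitle

\section{Introduction}

Bertrand's theorem \cite{Ber} says that Hooke's and Coulomb's laws are the only central forces whose nearly circular motions all close up. Without rotational symmetry the Newtonian picture is much richer. Anisotropic oscillators with commensurable frequencies, sums of isochronous potentials and many super-integrable systems (see \cite{MPW}) have open sets of periodic motions. The size of the set of periodic motions also matters in quantum mechanics, since its having measure zero is the dynamical hypothesis in two-term Weyl asymptotics (see \cite{DimSjo,SafVas}).

The relativistic version of Bertrand's problem was considered by Kumar and Bhattacharya \cite{KumBha}. It was solved for central forces by Ortega and Rojas \cite{OrtRoj}, who proved that no analytic attractive central potential has the Bertrand property. A related result for the $p$-Laplacian is due to Fonda and Sfecci \cite{FonSfe}. These works use the angular momentum to reduce the problem to one degree of freedom. For non-central fields, the closest results we know are the obstructions of Przybylska, Szumi\'nski and Maciejewski \cite{PSM} for homogeneous potentials. They concern rational first integrals and do not control the set of periodic motions.

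The purpose of this paper is to treat the relativistic problem with no symmetry and in any dimension. No reduction is available, so we argue by continuation. An open set of periodic motions first spreads over a whole component of an energy level. An integral inequality then keeps the period bounded while the mass decreases to zero, or keeps it under control while the energy grows to infinity. Both processes lead to a massless particle. For such a particle, each passage near a point of zero momentum produces a logarithmic shear. All these shears have the same sign, and so the orbits cannot close.

Several ingredients are classical. The propagation of periodicity by analyticity is a standard device in spectral asymptotics \cite{NovSaf,SafVas}, and the relation between period and energy can be found in \cite{Gor}. Formula \eqref{volume} below is a version of Weinstein's volume formula \cite{Wei}, and the constancy of the Morse index is familiar from \cite{Besse}. Our coordinates near the boundary of the Hill region are modelled on those of Seifert \cite{Sei}, and the rescaling of polynomials on H\"ormander's localizations at infinity \cite{Hor}.

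\section{Statement of the results}

Let $\mathcal U\subset\R^n$ be open, $n\geq2$, and let $V:\mathcal U\to\R$ be real analytic. We study the equation
\[
m\frac{d}{dt}\left(\frac{\dot q}{\sqrt{1-|\dot q|^2/c^2}}\right)=-\nabla V(q).
\]
After a change in the unit of time it depends on $m$ and $c$ only through $mc^2$, so we take $c=1$. Varying $m$ is then equivalent to varying the speed of light or the charge of the particle. In Hamiltonian form,
\begin{equation}\label{system}
\dot q=\frac{p}{\sqrt{m^2+|p|^2}},\quad \dot p=-\nabla V(q),\qquad H=\sqrt{m^2+|p|^2}-m+V(q).
\end{equation}
We say that $V$ is \emph{admissible} if every point $q_*\in\partial\mathcal U$ is of one of two types:
\begin{itemize}
\item a \emph{wall}, meaning that $V(q)\to+\infty$ as $q\to q_*$;
\item a \emph{Coulomb centre}, meaning that $V(q)\leq-k/|q-q_*|$ near $q_*$ for some $k>0$.
\end{itemize}
In particular, every analytic function on $\R^n$ is admissible. No condition is imposed at infinity.

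\begin{defi}
The number $m>0$ is a \emph{Bertrand mass} for $V$ if the set $\mathcal P_m\subset\mathcal U\times\R^n$ of initial conditions of non-constant periodic solutions of \eqref{system} has positive Lebesgue measure.
\end{defi}

This is the case as soon as all the solutions close to one non-constant solution are periodic. If $m$ is not a Bertrand mass, then $\mathcal P_m$ also has zero Liouville measure on all but countably many energy levels (Lemma~\ref{lem:boxes}).

\begin{thm}\label{thm:countable}
An admissible potential has at most countably many Bertrand masses.
\end{thm}

The proof is given in Section~\ref{sec:massless}. Our second result removes the exceptional set for three large classes of potentials.

\begin{thm}\label{thm:none}
An admissible potential has no Bertrand mass in each of the following cases:
\begin{enumerate}[(a)]
\item $V$ is a polynomial on $\R^n$;
\item $\Delta V\leq0$ in $\mathcal U$;
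\item $\mathcal U=\R^n$ and, for some $\alpha>1$, the functions $R^{-\alpha}V(R\,\cdot)$ converge in $C^1_{\rm loc}(\R^n)$ as $R\to+\infty$ to a function $V_\infty$ that is positive and $C^\infty$ outside the origin.
\end{enumerate}
\end{thm}

There is no restriction on the degree or on the leading part in (a). Case (b) contains every electrostatic field in $\R^3$ whose only sources are a locally finite set of point charges, of any signs. It also contains the planar problem with finitely many attractive Coulomb centres. Case (c) contains, for instance, the sum of a positive definite quadratic form and any analytic function with bounded gradient. Cases (b), (c) and (a) are proved in Sections~\ref{sec:inequality}, \ref{sec:wells} and~\ref{sec:polynomials}.

All these statements fail in Newtonian mechanics. The isotropic oscillator belongs to (a) and (c), the Kepler potential belongs to (b), and both have open sets of periodic motions for every mass.

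As a consequence, bounded motions are not super-integrable, even with first integrals of low regularity.

\begin{prop}\label{prop:super}
Assume that $m$ is not a Bertrand mass. Let $\mathcal O$ be an open invariant set of finite measure in which the solutions are globally defined. Then any $2n-1$ first integrals of class $C^1$ in $\mathcal O$ have linearly dependent gradients at every point.
\end{prop}

\begin{rem}
We expect that no admissible potential has a Bertrand mass, but we have not proved it. For this reason, and because attractive singularities weaker than Coulomb's are not admissible, our results do not contain the theorem of \cite{OrtRoj}.
\end{rem}

\section{Periodic components of an energy level}\label{sec:components}

Given $h\in\R$ and $m>0$, we write
\[
u=h-V,\qquad f=\sqrt{u(u+2m)},\qquad a=\frac{f^2}{u+m}.
\]
On the level $H=h$ we have $u\geq0$ and
\[
|p|=f,\qquad |\dot q|=\frac{f}{u+m}<1,\qquad \langle p,\dot q\rangle=a.
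\]
Notice that $u\leq a$, $u\leq f$, and that $a$ is a strictly increasing function of $u$. The orbits in $\{u>0\}$ are the geodesics of the metric $f^2|dq|^2$ (see \cite{BDM}). The \emph{action} of an arc is $\int a\,dt=\int f|dq|$.

Periods are not assumed to be minimal. Along a smooth family of closed solutions with period $T$, the action $S=\int_0^T\langle p,\dot q\rangle dt$ satisfies
\begin{equation}\label{dS}
dS=T\,dh+\left(\int_0^T\frac{u}{u+m}\,dt\right)dm.
\end{equation}
Indeed, an integration by parts gives $\delta S=\int_0^T(\langle\partial_qH,\delta q\rangle+\langle\partial_pH,\delta p\rangle)dt$, and $\partial_mH=-u/(u+m)$.

We describe a point $z=(q,p)$ with $p\neq0$ by its energy $h$ and by $w=(q,\omega)$, $\omega=p/|p|$. The Liouville measure on the level $H=h$ is
\[
d\mu=(u+m)f^{n-2}\,dq\,d\omega,
\]
and the Lebesgue measure is $d\mu\,dh$. The flow is denoted by $\phi^t$.

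Suppose that the solution with data $(w_0,h_0,m_0)$ has period $T_0$. We apply the implicit function theorem to the equation $\langle q(\tau)-q(0),\omega_0\rangle=0$. This gives a connected neighbourhood $W\times I\times J$ of $(w_0,h_0,m_0)$, which we call a \emph{box}, an open interval $\mathcal T\ni T_0$, and an analytic function $\tau$ from the box to $\mathcal T$. Put $\mathcal G=\phi^\tau(z)-z$. A solution with data in the box has a period $T\in\mathcal T$ if and only if $T=\tau$ and $\mathcal G=0$. By Lindel\"of's theorem, countably many boxes account for all periodic data with $p\neq0$ and all their periods.

\begin{lem}\label{lem:boxes}
If $m$ is a Bertrand mass, then $\mathcal G(\cdot,\cdot,m)\equiv0$ in some box, and there $\tau(\cdot,\cdot,m)$ depends only on $h$. If it is not, then $\mu(\mathcal P_m\cap\{H=h\})=0$ for all but countably many $h$. If there are uncountably many Bertrand masses, then $\mathcal G\equiv0$ in some box.
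\end{lem}

\begin{proof}
If $\mathcal G(\cdot,\cdot,m)\not\equiv0$, then $\mathcal G(\cdot,h,m)\equiv0$ only for a discrete set of $h$. For the remaining $h$ its zero set has measure zero. If this happens in each of our countably many boxes, then $\mathcal P_m$ is null on all but countably many levels, and $m$ is not a Bertrand mass by Fubini's theorem. Otherwise $\mathcal P_m$ contains an open set. In that case \eqref{dS} shows that $S$ does not depend on $w$, and neither does $\tau=\partial_hS$. Finally, uncountably many Bertrand masses cannot be distributed among countably many boxes with a discrete set in each.
\end{proof}

A connected component $D$ of $\{V\leq h\}$ is \emph{regular} if $\nabla V\neq0$ on $\partial D:=D\cap\{V=h\}$. Then
\[
\Sigma=\{(q,p):q\in D,\ |p|=f(q)\}
\]
is an invariant analytic manifold without equilibria. It is connected because $n\geq2$. We say that $\Sigma$ is \emph{$T$-periodic} if all its solutions have period $T$. By \eqref{dS} they then have a common action $S$.

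\begin{lem}\label{lem:spread}
Let $V$ be admissible and $D$ regular. If the solutions starting in a non-empty open subset of $\Sigma$ have period $T$, then $\Sigma$ is $T$-periodic. Moreover, $D$ is closed in $\R^n$ and $\partial D\neq\emptyset$.
\end{lem}

\begin{proof}
Since $|\dot q|<1$ and $V\leq h$, a solution can cease to exist in finite time only by tending to a Coulomb centre $q_*$. Near $q_*$ we have $f\geq u\geq k/(2|q-q_*|)$, so such a solution has infinite action.

Let $Z$ be a connected component of the interior of the set of $T$-periodic points of $\Sigma$. The action is a constant $S$ on $Z$. Take $z$ in the closure of $Z$. By continuous dependence, the solution through $z$ has action at most $S$ on every compact subinterval of $[0,T]$ where it exists. Hence it exists on $[0,T]$, and $\phi^T$ is analytic in a connected neighbourhood of $z$ in $\Sigma$. This map is the identity on an open subset, and so on the whole neighbourhood. Thus $Z$ is closed and $Z=\Sigma$.

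If $D$ is not closed in $\R^n$, it accumulates at a Coulomb centre $q_*$. Choose $\delta$ so small that $u\geq k/(2|q-q_*|)>S/T$ for $|q-q_*|\leq\delta$. Since $a\geq u$, no orbit stays in this ball. An orbit starting at distance $r$ from $q_*$ then has action at least $\frac k2\log(\delta/r)$, which exceeds $S$ for small $r$. This is a contradiction.

If $\partial D=\emptyset$, then $D=\R^n$ and $f>0$. A shortest geodesic from the origin to the sphere $|q|=T$ is an orbit of diameter at least $T$. This is impossible for a $T$-periodic motion with $|\dot q|<1$.
\end{proof}

In the next lemma $s$ denotes one of the parameters $h$ and $m$, the other being fixed. We write $\Sigma_s$ for the component containing the point with data $(w_0,s)$.

\begin{lem}\label{lem:continuation}
Assume that $\Sigma_s$ is $T(s)$-periodic for $s$ in an open interval with endpoint $s_*$, and that $T$ is continuous and bounded. Assume also that the solution with data $(w_0,s_*)$ has $p(0)\neq0$ and is globally defined. Then $T$ extends analytically across $s_*$, and the solutions with data $(w,s)$ close to $(w_0,s_*)$ have period $T(s)$.
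\end{lem}

\begin{proof}
Take $s_j\to s_*$ with $T(s_j)\to T_*$. We have $T_*>0$, because $\langle\dot q,\omega_0\rangle$ stays positive for a definite time. The solution with data $(w_0,s_*)$ has period $T_*$. In the corresponding box, $\mathcal G(\cdot,s_j)\equiv0$ and $\tau(\cdot,s_j)\equiv T(s_j)$ for large $j$. By analyticity in $s$, we get $\mathcal G\equiv0$ and $\tau=\tau(s)$. On the given side of $s_*$, the set where $T(s)=\tau(s)$ is non-empty and closed. It is open because $T(s)\in\mathcal T$ implies $T(s)=\tau(s)$. So $\tau$ is the required extension.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
If the gradients are independent somewhere, they are independent at a point that is not an equilibrium. In a small flow box around it, the values of the integrals determine the local orbit. Hence every solution that comes back to the flow box is periodic. By Poincar\'e's recurrence theorem almost every solution does, and $m$ is a Bertrand mass.
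\end{proof}

\section{An integral inequality and the field of point charges}\label{sec:inequality}

The following inequality controls the period even when $D$ is unbounded.

\begin{lem}\label{lem:inequality}
Assume that $\Sigma$ is $T$-periodic with action $S$. For every $\chi\in C^1_c(\R^n)$,
\begin{equation}\label{K1}
\left|\int_D\chi\left(f^n-\frac ST(u+m)f^{n-2}\right)dq\right|\leq S\int_D|\nabla\chi|f^{n-1}dq.
\end{equation}
Moreover, there is a constant $C_n$ such that, for every non-negative $\zeta\in C^1_c(\R^n)$,
\begin{equation}\label{K2}
\int_D\zeta^nf^n\,dq\leq\frac{2S}{T}\int_D\zeta^n(u+m)f^{n-2}dq+C_nS^n\int_{\R^n}|\nabla\zeta|^ndq.
\end{equation}
\end{lem}

\begin{proof}
Define on $\Sigma$ the function
\[
b(z)=\frac1T\int_0^T\Bigl(t-\frac T2\Bigr)a(\phi^tz)\,dt.
\]
Then $|b|\leq S$, and its derivative along the flow is $a-S/T$. Since $D$ is closed, $\chi b$ has compact support in $\Sigma$. By the invariance of $\mu$, its derivative along the flow has zero integral. That is,
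\[
\int_\Sigma\chi\,(a-S/T)\,d\mu=-\int_\Sigma b\,\langle\nabla\chi,\dot q\rangle\,d\mu.
\]
Now $a\,d\mu=f^ndq\,d\omega$ and $|\dot q|\,d\mu=f^{n-1}dq\,d\omega$, which gives \eqref{K1}. For \eqref{K2}, take $\chi=\zeta^n$ and use Young's inequality in the form
\[
nS\zeta^{n-1}|\nabla\zeta|f^{n-1}\leq\tfrac12\zeta^nf^n+\tfrac12C_nS^n|\nabla\zeta|^n.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:period}
Fix $h$, a regular component $D$ and $m_0,S_0>0$. There is a constant $C$ such that, if $\Sigma$ is $T$-periodic for a mass $m\leq m_0$ with action $S\leq S_0$, then $T\leq C$.
\end{lem}

\begin{proof}
Take a closed ball $B$ in the interior of $D$ and put $c_0=\int_Bu^ndq>0$. A cut-off that is linear in $\log|q|$ between a fixed radius and a large radius $R$ has $\int|\nabla\zeta|^ndq=O((\log R)^{1-n})$. Since $n\geq2$, we can fix $\zeta$ with $\zeta=1$ on $B$ and $C_nS_0^n\int|\nabla\zeta|^ndq\leq c_0/2$. Then \eqref{K2} gives
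\[
\frac{c_0}{2}\leq\frac{2S_0}{T}\int_D\zeta^n(u+m)f^{n-2}dq.
\]
The last integral is bounded for $m\leq m_0$, because $D\cap\operatorname{supp}\zeta$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}(b)]
Suppose that $m$ is a Bertrand mass. By Lemma~\ref{lem:boxes}, Sard's theorem and Lemma~\ref{lem:spread}, there is a regular component $D$ such that $\Sigma$ is $T$-periodic. Let $v$ be equal to $u$ on $D$ and to zero elsewhere. This function is continuous, non-negative and subharmonic in $\R^n$.

We apply \eqref{K2} to the translates of a fixed bump function. Since $u+m\leq f+m$, Young's inequality allows us to absorb the first term on the right. It follows that the integrals of $v^n$ over balls of radius one are uniformly bounded. By the mean value inequality, $\bar v=\sup v$ is finite.

For each $x$, the value $v(x)$ is at most the mean of $v$ over the ball of centre $x$ and radius $R$. This mean differs from the mean over $\{|q|\leq R\}$ by $O(1/R)$. Hence the mean of $\bar v-v\geq0$ over $\{|q|\leq R\}$ tends to zero.

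Now take $\chi(q)=\chi_0(q/R)$ in \eqref{K1}, with $\int\chi_0=1$, and divide by $R^n$. The right-hand side tends to zero. The left-hand side tends to the value of $(u+m)f^{n-2}|a-S/T|$ at $u=\bar v>0$. Thus $S/T$ equals the value of $a$ at $u=\bar v$, which is the supremum of $a$ on $D$. But $S/T$ is the mean of $a$ along every orbit, and $a$ vanishes at some point of an orbit that meets $\partial D$. This is a contradiction.
\end{proof}

\section{The massless limit}\label{sec:massless}

For $m=0$ the equations on an energy level become
\begin{equation}\label{massless}
\dot q=\frac{p}{|p|},\qquad \dot p=\nabla u(q),\qquad |p|=u(q).
\end{equation}
In this section $u$ is a $C^1$ function near a closed set $D\subset\R^n$, and $D$ is a connected component of $\{u\geq0\}$. We assume that $\partial D=D\cap\{u=0\}$ is non-empty and that $\nabla u\neq0$ on it. We also assume that $u$ is $C^\infty$, except perhaps at one interior point, say the origin, near which $|D^2u(q)|\leq C|q|^{-\beta}$ with $0<\beta<1$.

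The system has a $C^1$ symplectic flow in $\{u>0\}$ in spite of this point. Indeed, near the origin the velocity has norm one and turns at a bounded rate, so $|q(t)|^{-\beta}$ is integrable, uniformly over the solutions. Moreover,
\[
\int_0^1|D^2u(q+\theta(\tilde q-q))|\,d\theta\leq C|q|^{-\beta}
\]
for $q$ and $\tilde q$ near the origin. Gronwall's lemma then gives uniqueness, and dominated convergence gives the variational equation. Its coefficients depend continuously in $L^1$ on the initial condition.

\begin{prop}\label{prop:massless}
There is no $T>0$ such that every solution of \eqref{massless} in $D$ with $u>0$ on $[0,T]$ is back at its initial state at time $T$.
\end{prop}

\begin{proof}
Assume that such a $T$ exists. We proceed in four steps.

\emph{Step 1. Coordinates near the boundary.} Let $y\in\partial D$ and put $\mathcal N(v)=v/|v|$. A solution issuing from $(y,0)$ satisfies $p(t)=\int_0^t\nabla u(q)$. So $Q(s)=q(\epsilon s)$, $s\in[0,1]$, solves
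\[
Q(s)=y+\epsilon\int_0^s\mathcal N\left(\int_0^1\nabla u(Q(\theta s'))\,d\theta\right)ds'.
\]
The implicit function theorem in $C([0,1],\R^n)$, applied at $\epsilon=0$, gives a unique solution close to the constant $y$, and it is smooth in $(y,\epsilon)$. Hence there is a unique \emph{brake orbit} $(q(y,t),p(y,t))$ issuing from $y$, and $q(y,t)=y+t\mathcal N(\nabla u(y))+O(t^2)$ is smooth up to $t=0$. With local coordinates $y\in\R^{n-1}$ on $\partial D$, the pair $(y,t)$ is a system of coordinates in a collar.

Let $\sigma(y,t)=\int_0^tu(q(y,t'))\,dt'$. Then $\partial_t\sigma=\langle p,\dot q\rangle$. Since $|\dot q|=1$ and $p$ is parallel to $\dot q$, we have $\partial_t\langle p,\partial_yq\rangle=\langle\nabla u,\partial_yq\rangle=\partial_t\partial_y\sigma$. It follows that $\nabla\sigma=p$. Also $\sigma=\frac12|\nabla u(y)|t^2+O(t^3)$, so $r=\sqrt{2\sigma}$ is a smooth coordinate that can replace $t$. We have $u=r|\nabla r|$, and $\nabla r$ is orthogonal to each $\nabla y_i$.

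If $(\eta,\xi)$ are the momenta conjugate to $(y,r)$, the relation $|p|=u$ becomes
\[
\xi^2+\langle G(y,r)\eta,\eta\rangle=r^2,
\]
where $G$ is smooth and positive definite up to $r=0$. After a positive change of time, the solutions are those of the Hamiltonian $\frac12(\xi^2+\langle G\eta,\eta\rangle-r^2)$:
\begin{equation}\label{collar}
r'=\xi,\qquad \xi'=r+O(|\eta|^2),\qquad y'=G\eta,\qquad \eta'=O(|\eta|^2).
\end{equation}
The brake orbits and their reverses are given by $\eta=0$. For small $\delta>0$ we consider the sections $\Gamma^\pm=\{r=\delta,\ \pm\xi>0\}$, with symplectic coordinates $(y,\eta)$.

\emph{Step 2. Passage near the boundary.} Take $(y,\eta)\in\Gamma^-$ with $\epsilon=|\eta|>0$ small, and put $L=\log(1/\epsilon)$. We claim that the solution reaches $\Gamma^+$, without touching $\partial D$, at the point
\begin{equation}\label{shear}
\Pi(y,\eta)=\bigl(y+2L\,G(y,0)\eta+O(\epsilon),\ \eta+O(\epsilon^2L)\bigr).
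\end{equation}
As long as $r\leq\delta$ and the new time is at most $3L$, system \eqref{collar} shows that $\eta$ changes by $O(\epsilon^2L)$ and $y$ by $O(\epsilon L)$. Consequently $r\geq c\epsilon$ for some $c>0$, and $\xi'>0$.

While $\xi\leq0$, the logarithm of $r-\xi$ has derivative $-1+O(\epsilon)$. This quantity starts in $[\delta,2\delta]$, stays above $c\epsilon$, and is comparable to $\epsilon$ when $\xi=0$. So $\xi$ vanishes after a time $L+O(1)$. From then on the logarithm of $r+\xi$ has derivative $1+O(\epsilon)$, and $r$ reaches $\delta$ after a further time $L+O(1)$. These exponential estimates also show that the integral of $r$ over the passage is $O(1)$. Integrating $y'=(G(y,0)+O(r))\eta$ we obtain \eqref{shear}.

\emph{Step 3. Choice of a brake orbit.} Let $\vartheta(y)$ be the first positive time at which the brake orbit from $y$ meets $\partial D$. Then $\vartheta(y)\leq T$. Otherwise we could apply the assumption on $[t,t+T]$ and let $t\to0^+$ to get $u(q(y,T))=0$.

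Choose $y_0$ with $\vartheta_0:=\vartheta(y_0)>\frac12\sup\vartheta$, and let $y_1$ be the endpoint of its brake orbit. By uniqueness, the reversed orbit is the brake orbit from $y_1$. We have $y_1\neq y_0$, since otherwise $p$ would vanish at time $\vartheta_0/2$. We take disjoint collars with coordinates centred at $y_0$ and $y_1$. Following the orbit and its reverse, we obtain symplectic $C^1$ maps
\[
\mathcal M:\Gamma_0^+\to\Gamma_1^-,\qquad \mathcal M':\Gamma_1^+\to\Gamma_0^-,
\]
defined near $(0,0)$ and fixing this point. By reversibility, $\mathcal M'=\iota\mathcal M^{-1}\iota$ with $\iota(y,\eta)=(y,-\eta)$. We fix $\delta$ so small that both maps have transit time larger than a number $\vartheta_1>\frac12\sup\vartheta$.

The map $\mathcal M$ preserves $\{\eta=0\}$ near $(0,0)$. If not, there would be brake orbits from points $y$ arbitrarily close to $y_0$ that reach $\Gamma_1^-$ with $\eta\neq0$. By Step 2 they would cross $\Gamma_1^+$ close to $(0,0)$ and continue up to $\Gamma_0^-$. This would give $\vartheta(y)>2\vartheta_1>\sup\vartheta$.

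Since $\mathcal M$ is symplectic, it follows that there is an invertible matrix $A$ such that, near $(0,0)$,
\begin{align*}
\mathcal M(y,\eta)&=\bigl(Ay+o(|y|)+O(|\eta|),\ (A^{-\top}+o(1))\eta\bigr),\\
\mathcal M'(y,\eta)&=\bigl(A^{-1}y+o(|y|)+O(|\eta|),\ (A^{\top}+o(1))\eta\bigr).
\end{align*}

\emph{Step 4. The shears add up.} Consider the return map $\mathcal R=\mathcal M'\circ\Pi_1\circ\mathcal M\circ\Pi_0$ on $\Gamma_0^-$. Let $G_0$ and $G_1$ be the values of $G$ at the centres of the two collars, and put
\[
B=G_0+A^{-1}G_1A^{-\top}.
\]
This matrix is positive definite. Take $z=(0,\eta)$ with $\epsilon=|\eta|\to0$, $\epsilon>0$. The formulas above and \eqref{shear} give, for each fixed $j\geq1$,
\[
\mathcal R^j(z)=\bigl(2jL\,B\eta+o(\epsilon L),\ \eta+o(\epsilon)\bigr).
\]
Fix $j_0>T/\vartheta_1$. For small $\epsilon$ we have $\mathcal R^j(z)\neq z$ for $1\leq j\leq j_0$.

The solution through $z$ has $u>0$ during these $j_0$ returns, which last longer than $T$. So it is back at $z$ before they end. This cannot happen during a passage, where $r<\delta$ in one of the collars. Outside the passages the solution is close to the two compact arcs that define $\mathcal M$ and $\mathcal M'$. By uniqueness and $y_1\neq y_0$, these arcs contain the point $(0,0)\in\Gamma_0^-$ only as the end of the second one, where the crossing is transversal. Hence $\mathcal R^j(z)=z$ for some $1\leq j\leq j_0$, a contradiction.
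\end{proof}

\begin{lem}\label{lem:limit}
Let $m_j\to0^+$, and let $u_j$ be smooth functions converging to $u$ in $C^1$ on compact subsets of the interior of $D$. Consider system \eqref{system} with mass $m_j$ and potential $-u_j$. Assume that, for each $q$ in the interior of $D$ and all large $j$, the solutions of zero energy starting at $q$ have period $T_j$. Then $T_j\to+\infty$.
\end{lem}

\begin{proof}
Otherwise $T_j\to T<+\infty$ along a subsequence, and $T>0$ as in Lemma~\ref{lem:continuation}. Take a solution of \eqref{massless} with $u>0$ on $[0,T]$. By uniqueness, it is the uniform limit of the solutions of zero energy with the same initial position and direction. So it closes at time $T$, which contradicts Proposition~\ref{prop:massless}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Suppose that there are uncountably many Bertrand masses. By Lemma~\ref{lem:boxes}, $\mathcal G\equiv0$ in a box $W\times I\times J$, and $\tau$ does not depend on $w$. Fix a regular value $h\in I$ of $V$, and let $D$ be the component of $\{V\leq h\}$ containing the projection of $W$. This set does not depend on $m$. By Lemma~\ref{lem:spread}, $\Sigma_m$ is $T(m)$-periodic for $m\in J$, with $T$ analytic. Moreover, $D$ is closed and $\partial D\neq\emptyset$. In particular the flow on $\Sigma_m$ is complete for every $m>0$.

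Fix $m_0\in J$, and let $]m_*,m_0]$, $m_*\geq0$, be the largest interval to which $T$ extends analytically with $\Sigma_m$ being $T(m)$-periodic. By \eqref{dS}, the action is increasing in $m$. Lemma~\ref{lem:period} then shows that $T$ is bounded on this interval. If $m_*>0$, Lemmas~\ref{lem:continuation} and~\ref{lem:spread} extend the interval. So $m_*=0$, and this contradicts Lemma~\ref{lem:limit} with $u_j=u=h-V$.
\end{proof}

\section{Potential wells at high energy}\label{sec:wells}

From now on $\mathcal U=\R^n$, so the flow is complete, and $m$ is assumed to be a Bertrand mass. We take a box as in Lemma~\ref{lem:boxes}, a regular value $h_0\in I$ and a point $q_0$ in the projection of $W$. Let $D_h$ be the component of $\{V\leq h\}$ containing $q_0$. By Lemma~\ref{lem:spread}, $\Sigma_{h_0}$ is periodic.

\begin{lem}\label{lem:well}
Assume that $D_{h_0}$ is compact. There exist $h_*\in\,]h_0,+\infty]$, an analytic function $T$ and a constant $\kappa>0$ with the following properties. For $h\in[h_0,h_*[$, the component $D_h$ is compact and regular, $\Sigma_h$ is $T(h)$-periodic, and
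\begin{equation}\label{volume}
S^n=\kappa\int_{D_h}f^ndq,\qquad T\int_{D_h}f^ndq=S\int_{D_h}(u+m)f^{n-2}dq.
\end{equation}
The component $\Omega$ of $\{V<h_*\}$ containing $q_0$ is unbounded, and $\Omega\cap\{V\leq h\}=D_h$ for these $h$.
\end{lem}

\begin{proof}
Let $[h_0,h_*[$ be the largest interval on which $D_h$ is compact and regular and $\Sigma_h$ is $T(h)$-periodic, with $T$ analytic. Compact regular components persist when $h$ varies slightly, so $h_*>h_0$. The gradient flow of $V$ shows that $D_h$ grows by sweeping out the boundaries $\partial D_h$. Therefore $\Omega=\bigcup D_h$ and $\Omega\cap\{V\leq h\}=D_h$.

The second identity in \eqref{volume} is \eqref{K1} with $\chi=1$ near $D_h$. Since $S'=T$ and $\partial_hf^n=n(u+m)f^{n-2}$, it says that $S^n$ and $\int_{D_h}f^ndq$ have the same logarithmic derivative. This proves the first identity.

Suppose that $\Omega$ is bounded. Then $h_*<+\infty$, and $T$ is bounded by \eqref{volume}. If $\partial\Omega$ contained a critical point $q_*$, we could take $q_j\in\Omega$ with $q_j\to q_*$ and put $h_j=V(q_j)\to h_*$. The solutions starting at $(q_j,0)\in\Sigma_{h_j}$ would converge to an equilibrium on bounded time intervals. This would give $S(h_j)\to0$, although $S$ is positive and increasing. Hence $\overline\Omega=D_{h_*}$ is compact and regular. Lemmas~\ref{lem:continuation} and~\ref{lem:spread} now contradict the maximality of $h_*$.
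\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}(c)]
The function $V_\infty$ is homogeneous of degree $\alpha$, and $V(q)/V_\infty(q)\to1$ as $|q|\to\infty$. So all sublevel sets of $V$ are compact. In Lemma~\ref{lem:well} we must have $h_*=+\infty$, and then $D_h=\{V\leq h\}$.

Put $R=h^{1/\alpha}$. As $h\to+\infty$, the integral $\int_{D_h}f^ndq$ is comparable to $R^nh^n$, and $\int_{D_h}(u+m)f^{n-2}dq=O(R^nh^{n-1})$. From \eqref{volume} we deduce that $T(h)=O(R)$.

In the variables $q/R$, $p/h$ and $t/R$, the level $H=h$ becomes the zero level of system \eqref{system} with mass $m/h$ and potential $-u_h$, where
\[
u_h=1-h^{-1}V(R\,\cdot)\longrightarrow 1-V_\infty\quad\text{in }C^1_{\rm loc}(\R^n).
\]
The new periods $T(h)/R$ are bounded. The function $1-V_\infty$ and the set $\{V_\infty\leq1\}$ satisfy the assumptions of Section~\ref{sec:massless}, by Euler's identity and the bound $|D^2V_\infty(q)|\leq C|q|^{\alpha-2}$. This contradicts Lemma~\ref{lem:limit}.
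\end{proof}

\section{Polynomial potentials}\label{sec:polynomials}

This section contains the proof of Theorem~\ref{thm:none}(a). A constant potential has no periodic motions, so let $V$ be a polynomial of degree $d\geq1$ with a Bertrand mass $m$. We will show that its leading homogeneous part is positive definite. Then $d\geq2$ and $V$ belongs to case (c), which is a contradiction.

With the notation of Section~\ref{sec:wells}, there are three possibilities:
\begin{enumerate}[(I)]
\item $D_{h_0}$ is unbounded, and we let $h_*=h_0$ and $\Omega$ be its interior;
\item $D_{h_0}$ is compact and $h_*<+\infty$;
\item $D_{h_0}$ is compact and $h_*=+\infty$.
\end{enumerate}
In all cases $\Omega$ is an unbounded component of $\{V<h_*\}$. Let $\mathcal X$ be $\Sigma_{h_0}$ in case (I), and the union of the $\Sigma_h$ with $h_0\leq h<h_*$ otherwise. The set $\mathcal X$ is connected.

Put $F_h=u(u+2m)$. In the time $s$ defined by $ds=dt/(u+m)$, the motions of energy $h$ satisfy
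\begin{equation}\label{newton}
q''=\tfrac12\nabla F_h(q),\qquad |q'|^2=F_h(q).
\end{equation}

\begin{lem}\label{lem:index}
There is a number $N$ with the following property. For every orbit in $\mathcal X$ and every compact interval $[s_0,s_1]$ on which $q(s)$ is one-to-one, the quadratic form
\begin{equation}\label{form}
\int_{s_0}^{s_1}\Bigl(|\xi'|^2+\tfrac12\langle D^2F_h(q)\xi,\xi\rangle\Bigr)ds,\qquad \xi(s_0)=\xi(s_1)=0,
\end{equation}
has index at most $N$.
\end{lem}

\begin{proof}
The orbit through $z\in\mathcal X$ has the period $\ell(z)=\int_0^Tdt/(u+m)$ in the time $s$, and $\ell$ is smooth. This orbit defines a critical point of
\[
\mathcal A_h(x,\ell)=\int_0^1\left(\frac{|x'|^2}{2\ell}+\frac\ell2F_h(x)\right),\qquad x\in H^1(\R/\mathbb Z,\R^n),\quad \ell>0.
\]
The Hessian there is a compact perturbation of a coercive form, and it depends continuously on $z$.

Let $\psi^s$ be the flow of \eqref{newton} and $X$ its vector field. The kernel of the Hessian corresponds to the pairs $(v,\lambda)\in T_z\Sigma_h\times\R$ with $D\psi^{\ell}(z)v+\lambda X(z)=v$. For each $v$, the value $\lambda=d\ell(v)$ is a solution, and it is the only one because $X(z)\neq0$. So the kernel always has dimension $2n-1$, and the index is a constant $N$ on $\mathcal X$. Finally, $s_1-s_0<\ell$, and so \eqref{form} is the restriction of this Hessian to a subspace.
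\end{proof}

We will use standard properties of semialgebraic sets (see \cite{BCR} and \cite[Appendix A]{Hor}). Their connected components are semialgebraic and they admit semialgebraic selections. A semialgebraic function $g$ of $r$ has a convergent Puiseux expansion at $+\infty$. In particular, it has a finite or infinite limit and $g'=O(|g|/r)$.

For large $r$, let $M(r)$ be the minimum of $V$ on $\Omega\cap\{|q|=r\}$. It is attained because $V=h_*$ on $\partial\Omega$. Let $x(r)$ be a semialgebraic choice of minimizer. Since $|x(r)|=r$, the derivative $x'(r)$ tends to a unit vector $e$. In cases (II) and (III), Lemma~\ref{lem:well} implies that $M(r)\to h_*$.

We define $h(r)$ as $h_0$, $\frac12(M(r)+h_*)$ or $2M(r)$ in cases (I), (II) and (III) respectively, and we put $K(r)=h(r)-M(r)$. For large $r$ we have $K>0$, $\Sigma_{h(r)}\subset\mathcal X$ and
\begin{equation}\label{slow}
|M'|\leq2|K'|=O(K/r).
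\end{equation}
Let $\rho(r)>0$ be the unique number for which the coefficients of the polynomial
\[
P_r(y)=\frac{V(x(r)+\rho(r)y)-M(r)}{K(r)}
\]
form a unit vector. These data are semialgebraic. So $P_r$ converges to a non-zero polynomial $P$ with $P(0)=0$, and $\rho/r$ has a limit. There is $\delta>0$, independent of $r$, such that $|P_r|\leq\frac12$ for $|y|\leq\delta$. On the ball $|q-x(r)|\leq\delta\rho$ we then have $V\leq h(r)-K/2$. Hence this ball lies in $\Omega$ and in $D_{h(r)}$.

\begin{lem}\label{lem:valley}
The quotient $\rho(r)/r$ does not tend to zero.
\end{lem}

\begin{proof}
Assume that it does. We will show that $\Omega$ contains a narrow valley, along which an orbit oscillates too many times.

For $|y|\leq\delta$, the definition of $M$ and \eqref{slow} give
\[
V(x+\rho y)\geq M(|x+\rho y|)=M(r)+O(K\rho/r).
\]
So $P\geq0$ near the origin. Next, differentiating $P_r$ with respect to $r$,
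\[
\frac1\rho\langle x',\nabla P_r\rangle=\partial_rP_r-\frac{\rho'}{\rho}\langle y,\nabla P_r\rangle+\frac{M'}{K}+\frac{K'}{K}P_r=O(1/r)
\]
for each fixed $y$. Multiplying by $\rho$ and passing to the limit, we get $\langle e,\nabla P\rangle\equiv0$.

After the substitution $q=x+\rho y$ and a linear change of time, system \eqref{newton} with $h=h(r)$ keeps its form, with $F_h$ replaced by
\[
\widetilde F_r=(1-P_r)(1-\theta_rP_r),\qquad \theta_r=\frac{K}{K+2m}\longrightarrow\theta\in[0,1].
\]
The index of \eqref{form} is unchanged. The limit system is
\[
y''=-\nabla U(y),\qquad |y'|^2=1-2U(y),\qquad U=\tfrac{1+\theta}{2}P-\tfrac\theta2P^2.
\]
The polynomial $U$ is invariant in the direction $e$. Its lowest homogeneous part $U_\nu$ is non-negative and non-zero, so its degree $\nu\geq2$ is even.

Let $v$ maximize $U_\nu$ on the unit sphere of $e^\perp$. Then $\nabla U_\nu(v)=\gamma v$ with $\gamma>0$. Let $\varphi$ be the periodic solution of
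\[
\varphi''=-\gamma\varphi^{\nu-1},\qquad \varphi(0)=1,\quad \varphi'(0)=0.
\]
The function $\varphi v$ solves $y''=-\nabla U_\nu(y)$, and $\varphi'v$ is a Jacobi field along it with infinitely many zeros. By the Morse index theorem, the form
\[
\int_0^\Lambda\bigl(|\xi'|^2-\langle D^2U_\nu(\varphi v)\xi,\xi\rangle\bigr)ds,\qquad\xi(0)=\xi(\Lambda)=0,
\]
has index larger than $N$ for some $\Lambda>0$.

For small $\epsilon\in\,]0,\delta[$, consider the solution of the limit system with $y(0)=\epsilon v$ and $y'(0)=\sqrt{1-2U(\epsilon v)}\,e$. Along it, $\langle y',e\rangle$ is a positive constant. Its projection $y_\perp$ on $e^\perp$ satisfies
\[
\epsilon^{-1}y_\perp(\epsilon^{1-\nu/2}s)\to\varphi(s)v,\qquad
\epsilon^{2-\nu}D^2U\bigl(y(\epsilon^{1-\nu/2}s)\bigr)\to D^2U_\nu(\varphi(s)v)
\]
uniformly on $[0,\Lambda]$ as $\epsilon\to0$. We can therefore fix $\epsilon$ so that its index on $[0,\epsilon^{1-\nu/2}\Lambda]$ is larger than $N$.

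For large $r$, take the solution of the system for $\widetilde F_r$ with $y(0)=\epsilon v$ and $y'(0)=\widetilde F_r(\epsilon v)^{1/2}e$. It corresponds to an orbit in $\Sigma_{h(r)}$. By continuous dependence, on the same interval it has $\langle y',e\rangle>0$ and index larger than $N$. This contradicts Lemma~\ref{lem:index}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:none}(a)]
By Lemma~\ref{lem:valley}, $\rho\geq cr$ for some $c>0$ and all large $r$. The coefficients of degree $d$ of $P_r$ are those of $V$ multiplied by $\rho^d/K$, and they are bounded. Hence
\[
K(r)\geq c'r^d\quad\text{for some }c'>0.
\]
This excludes case (II), where $K$ is bounded. In case (I), an orbit of $\Sigma_{h_0}$ starting at $x(r)$ remains for the whole period $T$ in the ball of radius $\delta\rho$ when $r$ is large. There $a\geq u\geq K/2$. So its action is at least $TK(r)/2\to+\infty$, which is impossible because the action is constant.

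We are left with case (III), where $\Omega=\R^n$ and
\[
\min_{|q|=r}V(q)=K(r)\geq c'r^d.
\]
Thus the leading part of $V$ is positive definite, and Theorem~\ref{thm:none}(c) gives the final contradiction.
\end{proof}

\end{document}
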